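\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ld}{\textsc{$(\alpha,\beta)$-Linear Degree Domination}}
\newcommand{\bdd}{\textsc{Bounded Degree Deletion}}
\newcommand{\kd}{$k$-\textsc{Domination}}
\newcommand{\ad}{$\alpha$-\textsc{Domination}}
\newcommand{\leqs}{\textsc{List Equations}}
\newcommand{\cographs}{\textnormal{\texttt{cograph}}}
\newcommand{\clusters}{\textnormal{\texttt{cluster}}}
\newcommand{\stars}{\textnormal{\texttt{stars}}}
\newcommand{\bowties}{\textnormal{\texttt{bowties}}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\title{Parameterized Complexity of Domination Problems\\ on Cluster Modular Partitions}
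\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \ld\ problem contains \kd\ ($\alpha=0$), \ad\ ($0<\alpha<1$) and \bdd\ ($\alpha=1$). Lafond and Luo proved it W[1]-hard in the size of a modular partition whose modules are disjoint unions of stars. For modules that are disjoint unions of cliques, they left every $\alpha<1$ open. We settle these cases: the problem is W[1]-complete for $0<\alpha<1$ and every fixed $\beta$, and it is fixed-parameter tractable for $\alpha=0$, even with $\beta$ in the input.

The hardness comes from a strengthening of their main theorem. For $0<\alpha<1$ it extends to every hereditary class of modules that is closed under disjoint union and has unbounded degree. For $\alpha\in\{0,1\}$ it extends to claw-free cographs. It also raises the conditional lower bound on the exponent of the running time from about $\sqrt{k}$ to $k^{1-\varepsilon}$ for $k$ modules, which nearly matches dynamic programming. The algorithm rests on a result about integer programs with few variables and few constraints that bound a linear form from below by a concave function.
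\end{abstract}

\section{Introduction}

A modular partition splits a graph into parts that interact in an all-or-nothing way. When the parts are cliques or independent sets, their minimum number is the neighborhood diversity ($nd$) \cite{Lampis}, and many problems reduce to integer programs with few variables. Modular-width ($mw$) \cite{GLO} allows the parts to be decomposed recursively. To study the range between the two, Lafond and Luo \cite{LL} introduced the \emph{$\G$-modular cardinality} ($\G$-$mc$), the least number of parts in a modular partition whose parts induce graphs of a class $\G$.

Their test case is \ld, which asks for a small set $X$ such that each $v\notin X$ has at least $\alpha|N(v)|+\beta$ neighbors in $X$. Their main theorem \cite[Theorem 3]{LL} gives W[1]-hardness in \stars-$mc$ for every $\alpha$, with $\beta$ in the input when $\alpha\in\{0,1\}$. For these two values it applies to every class with ``arbitrary'' solution tables. They also gave a fixed-parameter tractable (FPT) algorithm in \clusters-$mc$ for $\alpha=1$, where the tables are essentially convex. They asked whether \kd\ and \ad\ are FPT in \clusters-$mc$, and whether \bdd\ is FPT in ($K_{1,t}$-free)-$mc$. To our knowledge, the cluster questions have remained open.

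Related work concerns other parameters. \bdd\ is W[1]-hard in treewidth \cite{BBNU} and in treedepth \cite{GKO}, and Lampis and Vasilakis \cite{LV} gave a reduction that is linear in the treedepth. These results carry over to clique-width ($cw$), but not to modular-width. Enright, Meeks and Moss \cite{EMM} recently transferred the hardness results of \cite{LL} to temporal graphs.

\begin{table}[ht]
\centering
\def\arraystretch{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
$\alpha=0$ & $\alpha\in(0,1)$ & $\alpha=1$ & Parameter\\
$\beta$ in the input & $\beta$ fixed or in the input & $\beta$ in the input & \\
\hline
W[1]-h & W[1]-h & W[1]-h & $cw$, $mw$, \stars-$mc$\\
\textbf{W[1]-c} & \textbf{W[1]-c} & \textbf{W[1]-c} & \bowties-$mc$\\
\textbf{FPT} & \textbf{W[1]-c} & FPT & \clusters-$mc$\\
FPT & FPT & FPT & $nd$\\
\hline
\end{tabular}
\caption{Complexity of \ld\ (h: hard, c: complete). Bold entries are new, and the others appear in \cite{LL}. A bowtie consists of two cliques sharing one vertex.}
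\label{tab}
\end{table}

\medskip\noindent
\textbf{Our contributions.}
We answer the three questions; see Table~\ref{tab}.

Our first result, Theorem~\ref{thm:main}, contains the main theorem of \cite{LL} and adds \clusters\ for $\alpha\in(0,1)$ and a class of claw-free cographs for $\alpha\in\{0,1\}$. The new observation is that a single module need not have an arbitrary table. It is enough that the tables of \emph{two} modules add up to an arbitrary one. For $\alpha\in(0,1)$, the table of a clique has one convex and one concave corner, and such corners can be made to cancel everywhere except at prescribed points. As a consequence, for these $\alpha$, unbounded degree is the threshold for hardness among hereditary classes closed under disjoint union (Corollary~\ref{cor:dich}).

Theorem~\ref{thm:main} is also stronger quantitatively. The reduction in \cite{LL} spends $\Theta(K^2)$ modules on a clique of size $K$, so it can only exclude exponents below about $\sqrt{k}$ for $k$ modules. We encode a 3-SAT formula with $\mu$ clauses in $O(K)$ modules and $2^{O(\mu/K+K^4)}$ vertices. A Walsh--Hadamard transform avoids the logarithmic loss of the usual route through sparse constraint satisfaction \cite{Marx}. Since a refutation of the Exponential Time Hypothesis (ETH) has recently been claimed (see \cite{DL,MIT}), we do not assume ETH anywhere. We state the reduction unconditionally, and deduce that an exponent $O(k^{1-\varepsilon})$, with a factor $2^{k^{O(1)}}$ in front, would solve 3-SAT in time $2^{O(\mu^{1-\delta})}$. This would refute the Weak ETH of \cite{MIT} in its size formulation. The exponent $k+O(1)$ is attainable.

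Our second result, Theorem~\ref{thm:kdom}, solves \kd\ in time $2^{O(k^2\log k)}n^{O(1)}$, where $k$ is the \clusters-$mc$. Here the tables are concave, so the feasible region is the complement of a union of convex sets. The theorem of Bredereck et al.\ \cite{BFNST} used in \cite{LL} needs a convex region and does not apply. Hildebrand and G\"o{\ss} \cite{HG} handle several such \emph{reverse convex} constraints when hyperplanes cover the pairwise intersections of their boundaries, and Ari and Hildebrand \cite{AH} handle non-convex quadratic and cubic objectives in fixed dimension. We need no assumption on how the boundaries meet. We show that infeasibility is always witnessed by polylogarithmically many table entries, by adapting the reflection argument that bounds the number of vertices of an integer hull \cite{HL,CHKM}.

\section{Preliminary notions}

We write $[n]=\{1,\dots,n\}$ and $(x)_+=\max\{x,0\}$, and $\ind{P}$ is $1$ if $P$ holds and $0$ otherwise. The class $\I$ consists of the edgeless graphs, and \cographs\ of the graphs built from single vertices by disjoint unions and joins. The classes \clusters, \stars\ and \bowties\ consist of the disjoint unions of cliques, of stars and of bowties, respectively. A \emph{bowtie} is the union of two cliques, possibly of size one, that share exactly one vertex, its \emph{center}. These three classes contain $\I$ and are contained in \cographs. Moreover $\clusters\subseteq\bowties$, and bowties are claw-free.

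\medskip\noindent
\textbf{Modular parameters.}
A set $M\subseteq V(G)$ is a \emph{module} if each vertex outside $M$ is adjacent to all of $M$ or to none of it. The number of vertices of the first kind is the \emph{outer degree} of $M$. Two disjoint modules are \emph{adjacent} if all edges between them are present. A \emph{$\G$-modular partition} is a partition of $V(G)$ into modules inducing graphs of $\G$, and $\G$-$mc$ is the minimum size of such a partition. The modular-width is the largest number of children of a prime node of the modular decomposition tree \cite{GLO}.

We use the following facts from \cite{LL}. We have $cw\le mw+2$, and $mw$ is at most \cographs-$mc$ (Theorem 1 there). Minimum \clusters- and \cographs-modular partitions can be computed in polynomial time (Corollary 1 there). We also use the following.

\begin{theorem}[\cite{Lenstra,Kannan}]\label{thm:ilp}
Given an integer linear program with $k$ variables and encoding length $\ell$, one can find a feasible point, or report that there is none, in time $k^{O(k)}\ell^{O(1)}$.
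\end{theorem}

\noindent
\textbf{The problem.}
Throughout, $\alpha\in[0,1]$ is a fixed real such that $\lceil\alpha d\rceil$ can be computed in time polynomial in $d$; every rational qualifies. For $\beta\in\Z$, put $\tau(d)=\lceil\alpha d\rceil+\beta$. A set $X$ \emph{satisfies} a vertex $v$ if $v\in X$ or $|N(v)\cap X|\ge\tau(\deg v)$. It is a \emph{solution} if it satisfies every vertex.

\medskip\noindent
The \ld\ problem\\
\textbf{Input:} a graph $G$ on $n$ vertices and an integer $q\ge 0$;\\
\textbf{Question:} does $G$ have a solution of size at most $q$?

\section{Properties of solution tables}

We use one notion of table for all $\alpha$. For integers $D,d\ge0$, let
\[
\theta_D(d)=\tau(D+d)-\tau(D)=\lceil\alpha(D+d)\rceil-\lceil\alpha D\rceil .
\]
This does not depend on $\beta$. It equals $0$ if $\alpha=0$ and $d$ if $\alpha=1$.

\begin{definition}
Let $F$ be a graph, $D\ge0$ and $t\in\Z$. A set $Z\subseteq V(F)$ \emph{meets the deficit $t$} if every $v\in V(F)\setminus Z$ has at least $t+\theta_D(\deg_F v)$ neighbors in $Z$. The \emph{solution table} $g_{F,D}(t)$ is the minimum size of such a set.
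\end{definition}

A superset of a set that meets a deficit also meets it. The table is non-decreasing in $t$, lies between $0$ and $|V(F)|$, and is additive over disjoint unions. For $\alpha\in\{0,1\}$ it does not depend on $D$, and we write $g_F$. In a clique, either all vertices are taken or each remaining vertex sees all those taken. Hence
\begin{equation}\label{eq:clique}
g_{K_{d+1},D}(t)=\min\{d+1,\ (t+\theta_D(d))_+\}.
\end{equation}

\begin{lemma}\label{lem:table}
Let $M$ be a module of outer degree $D$, and suppose that $X$ contains $y$ of the outside neighbors of $M$. Then $X$ satisfies all of $M$ if and only if $X\cap M$ meets the deficit $\tau(D)-y$ in $G[M]$.

Consequently, let $M_1,\dots,M_k$ be a modular partition with outer degrees $D_1,\dots,D_k$, and write $j\sim i$ when $M_j$ and $M_i$ are adjacent. There is a solution $X$ with $|X\cap M_i|=x_i$ for all $i$ if and only if
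\begin{equation}\label{eq:system}
g_{G[M_i],D_i}\Big(\tau(D_i)-\sum_{j\sim i}x_j\Big)\le x_i\le|M_i|\qquad\text{for all } i\in[k].
\end{equation}
\end{lemma}

\begin{proof}
A vertex of $M\setminus X$ with $d$ neighbors in $M$ needs $\tau(D)+\theta_D(d)$ neighbors in $X$, and exactly $y$ come from outside $M$. For the second part, a smallest set meeting the deficit can be enlarged to size $x_i$.
\end{proof}

The next proposition is routine. It shows how far hardness results can go.

\begin{proposition}\label{prop:upper}
\ld\ can be solved in time $n^{mw+O(1)}$. Parameterized by \cographs-$mc$, it belongs to W[1].
\end{proposition}

\begin{proof}
Make the series and parallel nodes of the modular decomposition tree binary. For each node $M$, of outer degree $D$, we compute $c_M(y)=g_{G[M],D}(\tau(D)-y)$ for $0\le y\le D$. Leaves are given by \eqref{eq:clique}. If $M$ has children $M_1,\dots,M_w$, then by Lemma~\ref{lem:table}, $c_M(y)$ is the minimum of $\sum_i x_i$ subject to $c_{M_i}(y+\sum_{j\sim i}x_j)\le x_i\le|M_i|$ for all $i$. There are at most $n^w$ vectors to try, where $w\le\max\{mw,2\}$. The optimum is $c_{V(G)}(0)$.

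This recursion takes polynomial time inside a cograph module, so we can write down \eqref{eq:system} for a minimum \cographs-modular partition. With auxiliary variables for partial sums, \eqref{eq:system} and $\sum_i x_i\le q$ become $O(k^2)$ constraints of arity at most three over $\{0,\dots,n\}$. This reduces to \textsc{Clique}: take one vertex for each satisfying tuple of each constraint, and join consistent tuples of different constraints.
\end{proof}

\section{Hardness of domination problems with list-encoding tables}

We first recall what we need from Definitions 2 and 3 of \cite{LL}, in our notation.
\begin{itemize}
\item Let $\alpha=1$, and let $\G$ admit \emph{arbitrary degree deletion tables}. Given $a_0>\dots>a_r>1$ and $0=c_0<\dots<c_r$, one can construct in time polynomial in $a_0c_r$ a graph $F\in\G$ with $g_F(-a_j)=c_j$ for all $j\in[r]$.
\item Let $\alpha=0$, and let $\G$ admit \emph{arbitrary degree retention tables}. Given $a_0>\dots>a_r>100$ and $c_0>\dots>c_r=0$, one can construct in time polynomial in $a_0c_0$ a graph $F\in\G$ and an offset $p$ with $g_F(a_j)=p+c_j$ for $0\le j\le r$.
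\end{itemize}

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item $\alpha=0$, $\beta$ is in the input, and $\G$ is \bowties, \stars, or any class that admits arbitrary degree retention tables;
\item $\alpha\in(0,1)$, $\beta$ is any fixed integer, and $\G$ is \clusters\ or \stars;
\item $\alpha=1$, $\beta$ is in the input, and $\G$ is \bowties, \stars, or any class that admits arbitrary degree deletion tables.
\end{enumerate}
Then \ld\ is W[1]-hard parameterized by $(\G\cup\I)$-$mc$.

Moreover, given a 3-CNF formula with $\mu$ clauses and a power of two $K$, one can construct in time $2^{O(\mu/K+K^4)}\mu^{O(1)}$ an equivalent instance with $2^{O(\mu/K+K^4)}$ vertices and with $(\G\cup\I)$-$mc$ in $O(K)$.
\end{theorem}

The proof uses the class $\G$ only through the following property.

\begin{definition}\label{def:encode}
A class $\G$ \emph{encodes lists} for $\alpha$ if there are a polynomial $\pi$ and integers $t^+,t^-$, depending only on $N$, computable in time polynomial in $N$ and of absolute value at most $\pi(N)$, with the following property. Given $N\ge1$, $L\subseteq\{0,\dots,N\}$ and $D^+,D^-\ge0$, one can compute in time polynomial in $N+D^++D^-$ an integer $C$ and graphs $F^+,F^-\in\G$, each with at most $\pi(N)$ vertices, such that
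\begin{equation}\label{eq:encode}
g_{F^+,D^+}(t^+-z)+g_{F^-,D^-}\big(t^--(N-z)\big)=C+\ind{z\notin L}
\qquad\text{for all } z\in\{0,\dots,N\}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:encode}
In each case of Theorem~\ref{thm:main}, the class $\G$ encodes lists.
\end{proposition}

\begin{proof}
For $\alpha\in(0,1)$, the sequences $\theta_D(d)$ and $d-\theta_D(d)$ start at $0$ and grow in steps of $0$ or $1$, and $|\theta_D(d)-\alpha d|<1$. Each of them therefore takes any given value $a\ge0$ at some $d=O(a+1)$, with a constant that does not depend on $D$.

\emph{Cluster graphs, $\alpha\in(0,1)$.}
Take $t^+=-1$ and $t^-=N+1$, so that the two arguments in \eqref{eq:encode} are $-1-z$ and $z+1$. For $a\ge0$, let $P_a=K_{d+1}$ with $\theta_{D^+}(d)=a$. Let $Q_a=K_{d'+1}$ with $d'-\theta_{D^-}(d')=a$. By \eqref{eq:clique}, for every $z\ge0$,
\[
g_{P_a,D^+}(-1-z)=(a-1-z)_+,\qquad g_{Q_a,D^-}(z+1)=|V(Q_a)|-(a-z)_+ .
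\]
For each $e\in\{0,\dots,N+1\}\setminus L$, put $P_e$ and $P_{e+2}$ into $F^+$ and two copies of $Q_e$ into $F^-$. For integers $z$ we have
\[
(e-1-z)_+-2(e-z)_++(e+1-z)_+=\ind{z=e}.
\]
Summing over $e$ gives \eqref{eq:encode} with $C=|V(F^-)|$. Both graphs have $O(N^2)$ vertices.

\emph{The other classes.}
We find a number $t_0$, depending only on $N$, with the following property. For each $D$ and each strictly decreasing $h:\{0,\dots,N\}\to[2N+3]$, we can build $F\in\G$, of size polynomial in $N$, such that $g_{F,D}(t_0-z)-h(z)$ is a known constant for $0\le z\le N$. This suffices: take $t^+=t^-=t_0$ and use
\[
h^+(z)=2(N+1-z)+\ind{z\notin L},\qquad h^-(z)=2(N+1-z),
\]
which satisfy $h^+(z)+h^-(N-z)=2N+4+\ind{z\notin L}$.

With arbitrary deletion tables, take $t_0=-2$, $a_j=N+3-j$ for $0\le j\le N+1$, and $c_j=h(N+1-j)$ for $j\ge1$. With arbitrary retention tables, take $t_0=N+101$, $a_j=N+101-j$ and $c_j=h(j)-h(N)$ for $0\le j\le N$.

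For stars and bowties, we give for each $e\in[N+1]$ a graph $F_e$ whose table at $t_0-z$ is a constant plus $\ind{z<e}$. Then $F$ consists of $h(e-1)-h(e)$ copies of each $F_e$, where $h(N+1)=0$. Let $F_e$ be a star, or a bowtie whose cliques differ in size by at most one, with a center of degree $s$. All its other vertices have degree at most $\lceil s/2\rceil$.
\begin{itemize}
\item For $\alpha\in(0,1)$ and stars, take $t_0=-1$ and $s$ with $\theta_D(s)=e+1$. The leaves need no neighbor in $Z$ and the center needs $e-z$. The table is $\ind{z<e}$, since taking the center is enough.
\item For $\alpha=1$, take $t_0=-N-1$ and $s=N+1+e$. The non-central vertices have degree at most $N+1$ and need nothing, and the center needs $e-z$. The table is again $\ind{z<e}$.
\item For $\alpha=0$, take $t_0=2N+2$ and $s=2N+2-e$. The non-central vertices have degree at most $N+1<t_0-z$, so they must be taken. The center can be left out exactly when $s\ge t_0-z$. The table is $s+\ind{z<e}$. \qedhere
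\end{itemize}
\end{proof}

The next section derives Theorem~\ref{thm:main} from this proposition. We first record two consequences.

\begin{corollary}\label{cor:dich}
Let $\alpha\in(0,1)$ and $\beta\in\Z$ be fixed, and let $\G$ be hereditary and closed under disjoint union.
\begin{enumerate}
\item If $\G$ has unbounded degree, then \ld\ is W[1]-hard parameterized by $\G$-$mc$.
\item If $\G$ has bounded degree and its tables can be computed in polynomial time, then the problem is FPT parameterized by the size of a given $\G$-modular partition.
\end{enumerate}
\end{corollary}

\begin{proof}
By Ramsey's theorem, a large neighborhood contains a large independent set or a large clique. In the first case of the statement, $\G$ therefore contains all stars or all cliques. Hence it contains \stars\ or \clusters, and Theorem~\ref{thm:main} applies.

The second case follows the treatment of tables with few pieces in \cite{LL}. If the degrees are at most $\Delta$, then $g_{F,D}(t)=0$ for $t\le-\Delta$ and $g_{F,D}(t)=|V(F)|$ for $t>\Delta$. For each module, guess $t_i\in\{-\Delta,\dots,\Delta,\infty\}$. Replace the left inequality of \eqref{eq:system} by $\tau(D_i)-\sum_{j\sim i}x_j\le t_i$ and $x_i\ge g_{G[M_i],D_i}(t_i)$. Then apply Theorem~\ref{thm:ilp}.
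\end{proof}

\begin{corollary}\label{cor:exp}
In any case of Theorem~\ref{thm:main}, let $k$ be the $(\G\cup\I)$-$mc$, the modular-width or the clique-width. If the problem can be solved in time $2^{k^{O(1)}}n^{O(k^{1-\varepsilon})}$ for some $\varepsilon\in(0,1)$, then 3-SAT with $\mu$ clauses can be solved in time $2^{O(\mu^{1-\delta})}$ for some $\delta>0$.
\end{corollary}

\begin{proof}
For $mw$ and $cw$, use $\G=\stars$, so that $k=O(K)$ in all cases. Let the first factor be $2^{O(k^c)}$. Choose $K=\Theta(\mu^\gamma)$ with $0<\gamma\le1/5$ and $\gamma c\le1/2$. Then $\log n=O(\mu/K)$, and the total time is $2^{O(\sqrt\mu+\mu^{1-\gamma\varepsilon})}$.
\end{proof}

\section{The reduction from \leqs}

We reduce from the following problem.

\medskip\noindent
The \leqs\ problem\\
\textbf{Input:} an integer $R\ge1$ in unary, lists $L_1,\dots,L_\kappa\subseteq\{-R,\dots,R\}$, and a matrix $A\in\{-1,0,1\}^{m\times\kappa}$;\\
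\textbf{Question:} is there $z\in L_1\times\dots\times L_\kappa$ with $Az=0$?

\begin{lemma}\label{lem:lew1}
\leqs\ is W[1]-hard parameterized by $\kappa+m$.
\end{lemma}

\begin{proof}
As in \cite{LL}, we name vertices by numbers with distinct pairwise sums. Suppose that we seek a clique of size $K\ge2$ in a graph on $\{0,\dots,n-1\}$, and put $\sigma(v)=v+2nv^2$. The sum $\sigma(u)+\sigma(v)$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$. For $i\in[K]$, let $z_i$ range over all values $\sigma(v)$. For $i<j$, let $z_{ij}$ range over the sums $\sigma(u)+\sigma(v)$ with $uv$ an edge, and require $z_i+z_j-z_{ij}=0$. The solutions correspond to ordered $K$-cliques, and $R=O(n^3)$.
\end{proof}

\begin{lemma}\label{lem:lesat}
Given a 3-CNF formula with $\mu$ clauses and a power of two $K$, one can construct in time $2^{O(\mu/K+K^4)}\mu^{O(1)}$ an equivalent instance of \leqs\ with $\kappa=4K$, $m=2K$ and $R=2^{O(\mu/K+K^4)}$.
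\end{lemma}

The proof is in the Appendix. Theorem~\ref{thm:main} follows from Proposition~\ref{prop:encode}, Lemmas~\ref{lem:lew1} and~\ref{lem:lesat}, and the next lemma.

\begin{lemma}\label{lem:reduction}
Suppose that $\G$ encodes lists for $\alpha$. Let $\beta$ be fixed if $\alpha\in(0,1)$, and part of the input otherwise. In time polynomial in $\kappa+m+R$, an instance of \leqs\ can be turned into an equivalent instance $(H,q)$ of \ld\ with a $(\G\cup\I)$-modular partition of size at most $14\kappa+6m+2$.
\end{lemma}

We may assume that no list is empty. Replace each equation by two inequalities of the form $\sum_{i\in P}z_i-\sum_{i\in Q}z_i\ge0$. Put $N=2R$ and $w=\kappa(N+2\pi(N))+1$.

The \emph{core} of $H$ consists of the following modules. Some of them receive a \emph{target} $c(M)$.
\begin{itemize}
\item For each $i\in[\kappa]$, add edgeless modules $T_i^+$ and $T_i^-$ of size $N$. A solution is meant to take $R+z_i$ and $R-z_i$ of their vertices.
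\item For each $i$, add modules $S_i^+$ and $S_i^-$, adjacent to $T_i^+$ and $T_i^-$ and with targets $t^+$ and $t^-$, respectively. They induce the graphs of Definition~\ref{def:encode} for the list $R+L_i$, where $D^+$ and $D^-$ are their outer degrees in $H$. Let $C_i$ be the corresponding constant.
\item Add the following \emph{guards}, each an edgeless module of size $w$:
\begin{itemize}
\item for each $i$, a guard $W_i$ adjacent to $T_i^+$ and $T_i^-$, with target $N$;
\item for each $i$, a guard $W_i'$ adjacent to $S_i^+$ and $S_i^-$, with target $C_i$;
\item for each inequality, a guard adjacent to $T_i^+$ for $i\in P$ and to $T_i^-$ for $i\in Q$, with target $R(|P|+|Q|)$.
\end{itemize}
\end{itemize}
The remaining modules are edgeless and may be empty. They adjust the thresholds, as the auxiliary modules of \cite{LL} do. For each module $M$ with a target, add $A_M$ and $B_M$, both adjacent to $M$. Add $Y$, adjacent to all $T_i^\pm$ and all $B_M$. Add $Y'$, adjacent to $Y$ and to all $A_M$. This gives $14\kappa+6m+2$ modules. Finally, set
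\[
V_0=Y\cup\bigcup_M A_M,\qquad q_0=\sum_{i\in[\kappa]}(N+C_i),\qquad q=|V_0|+q_0 .
\]
Since the lists are non-empty, \eqref{eq:encode} gives $0\le C_i\le2\pi(N)$. Hence $q_0<w$.

\begin{claim}\label{cl:pad}
The remaining sizes, and $\beta$ when $\alpha\in\{0,1\}$, can be chosen so that $H$ is built in polynomial time and the following hold:
\begin{enumerate}
\item[(a)] $\tau(D_M)-|A_M|=c(M)$ for each $M$ with a target, where $D_M$ is its outer degree in $H$;
\item[(b)] every solution of size at most $q$ contains $V_0$;
\item[(c)] every set containing $V_0$ satisfies all vertices of the modules $T_i^\pm$, $B_M$ and $Y'$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $D_M^0$ be the outer degree of $M$ within the core, so that $D_M=D_M^0+|A_M|+|B_M|$. If $\alpha\in\{0,1\}$, the tables do not depend on outer degrees, and we build the core first. Let $n_0$ be its number of vertices, and let $\gamma=n_0+\max_M|c(M)|+1$.

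\emph{Case 1: $\alpha=0$.}
Take $\beta=|Y|=\gamma$, $|A_M|=\gamma-c(M)$ and $B_M=Y'=\emptyset$. Then (a) holds. The vertices of $V_0$ have degree at most $n_0<\beta$, which gives (b). The set $Y$ alone satisfies each $T_i^\pm$, which gives (c).

\emph{Case 2: $\alpha\in(0,1)$.}
The quantity $\tau(D_M^0+a+b)-a$ rises by $0$ or $1$ when $b$ is incremented, and falls by $0$ or $1$ when $a$ is incremented. It diverges linearly in both directions. So it equals $c(M)$ for some $a,b\ge0$ of size $O(D_M^0+|c(M)|+1)$. Taking $|A_M|=a$ and $|B_M|=b$ gives (a).

The choices are made in the following order. For $M=S_i^\pm$, both $D_M^0=N+w$ and $c(M)=t^\pm$ are known in advance, so we first fix $A_M$ and $B_M$ for these modules. This determines their outer degrees. We then build the graphs inside them and obtain the numbers $C_i$. After that we fix $A_M$ and $B_M$ for the guards.

Let $n_1$ be the number of vertices so far. As $\alpha<1$, we can choose $|Y|=O(n_1)$ with $|Y|\ge\tau(|Y|+n_1)$. Each vertex named in (c) is adjacent to all of $Y$ and has degree at most $|Y|+n_1$, so (c) holds. Now $q$ is determined. As $\alpha>0$, we can choose $|Y'|=O(q)$ with $\tau(|Y'|)>q$. Each vertex of $V_0$ is adjacent to all of $Y'$, so (b) holds.

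\emph{Case 3: $\alpha=1$.}
Take $\beta=-\gamma$, $|B_M|=\gamma+c(M)-D_M^0$ and $A_M=Y=Y'=\emptyset$. Then (a) holds and (b) is vacuous. The vertices named in (c) have degree at most $n_0<\gamma$, so every set satisfies them.
\end{proof}

For a set $X$, write $\chi(M)=|X\cap M|$.

\begin{claim}
If the instance of \leqs\ has a solution $z$, then $H$ has a solution of size $q$.
\end{claim}

\begin{proof}
Let $X$ contain $V_0$, and $R\pm z_i$ vertices of $T_i^\pm$ for each $i$. By (a), the deficit of $S_i^\pm$ is then $t^\pm-(R\pm z_i)$. Add to $X$ a smallest subset of $S_i^\pm$ that meets it. By \eqref{eq:encode}, $\chi(S_i^+)+\chi(S_i^-)=C_i$, so $|X|=q$.

The modules $S_i^\pm$ are satisfied by Lemma~\ref{lem:table}. By (a), a guard is satisfied once the number of its core neighbors in $X$ reaches its target. For the three kinds of guards, this number is $N$, $C_i$, and $R(|P|+|Q|)+\sum_Pz_i-\sum_Qz_i$, so it does. All other vertices lie in $V_0$ or are covered by (c).
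\end{proof}

\begin{claim}
If $H$ has a solution $X$ of size at most $q$, then the instance of \leqs\ has a solution.
\end{claim}

\begin{proof}
By (b), $X$ has at most $q_0<w$ vertices outside $V_0$. So each guard $W$ has a vertex outside $X$. By (a), $X$ then contains at least $c(W)$ vertices among $B_W$ and the core neighbors of $W$. In particular, for every $i$,
\[
\chi(T_i^+)+\chi(T_i^-)+\chi(B_{W_i})\ge N,\qquad
\chi(S_i^+)+\chi(S_i^-)+\chi(B_{W_i'})\ge C_i .
\]
These $2\kappa$ inequalities count disjoint sets outside $V_0$, and their right-hand sides add up to $q_0$. Hence all of them are equalities, and $X\setminus V_0$ has no other vertex. Thus $X$ avoids all guards, and it avoids $B_M$ unless $M$ is some $W_i$ or $W_i'$.

Put $z_i=\chi(T_i^+)-R$. Then $-R\le z_i\le R$ and $\chi(T_i^-)\le R-z_i$. By (a), the deficit of $S_i^+$ is $t^+-(R+z_i)$, and that of $S_i^-$ is at least $t^--(R-z_i)$. Lemma~\ref{lem:table}, the monotonicity of tables and \eqref{eq:encode} give
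\[
C_i\ge\chi(S_i^+)+\chi(S_i^-)\ge C_i+\ind{z_i\notin L_i}.
\]
So $z_i\in L_i$. Finally, the guard of an inequality gives
\[
R(|P|+|Q|)\le\sum_{i\in P}\chi(T_i^+)+\sum_{i\in Q}\chi(T_i^-)\le R(|P|+|Q|)+\sum_{i\in P}z_i-\sum_{i\in Q}z_i .
\]
All the inequalities hold, and therefore $Az=0$.
\end{proof}

This proves Lemma~\ref{lem:reduction} and Theorem~\ref{thm:main}.

\section{FPT algorithms for concave solution tables}

The hardness of cluster graphs used both corners of \eqref{eq:clique}. When $\alpha=0$, the convex corner of every clique lies at $t=0$, and only the concave corners can be placed freely. We show that concave tables alone are tractable.

\begin{definition}
Let $1\le N\le U$ and $m,r\ge1$ be integers. A \emph{concave system} in the unknown $x\in\Z^k$ consists of constraints
\[
\ell_h(x)\ge0\quad(h\in[r]),\qquad u_j(x)\ge f_j(v_j(x))\quad(j\in[m]).
\]
Here $\ell_h,u_j,v_j$ are affine functions with integer coefficients, and each $f_j:\{0,\dots,N\}\to\{-U,\dots,U\}$ is concave, that is, has non-increasing differences. We require that every $x\in\Z^k$ satisfying the $r$ linear constraints has $\ell_h(x)\le U$, $|u_j(x)|\le U$ and $0\le v_j(x)\le N$ for all $h$ and $j$.
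\end{definition}

Put $\lambda=2\lceil\log_2U\rceil+3$ and $\Lambda=3m\lambda^{m+r}$.

\begin{theorem}\label{thm:concave}
The feasibility of a concave system can be decided by solving at most $(\Lambda+1)^{m+1}$ integer linear programs, each with $k$ variables and $m+r$ constraints and each constructed in polynomial time.
\end{theorem}

A \emph{grid} is a tuple $S=(S_1,\dots,S_m)$ with $\{0,N\}\subseteq S_j\subseteq\{0,\dots,N\}$. Let $f_j^S:[0,N]\to\mathbb{R}$ be the piecewise linear function that interpolates $f_j$ at the points of $S_j$. It is concave, and it is at most $f_j$ at every integer. Let $\Sigma(S)$ be the system with each $f_j$ replaced by $f_j^S$. This is a relaxation of the original system, and it is the original system when the grid is full.

The following lemma is the main step. The idea of sorting points by the orders of magnitude of their slacks, and then reflecting one point through another, comes from \cite{HL,CHKM}.

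\begin{lemma}\label{lem:cert}
If a concave system is infeasible, then there is a grid $B$ such that $\Sigma(B)$ is infeasible and $|B_j\setminus\{0,N\}|\le6\lambda^{m+r-1}$ for every $j$.
\end{lemma}

\begin{proof}
Let $B$ be an inclusion-minimal grid for which $\Sigma(B)$ is infeasible. For $i\in[m]$, the slack $\sigma_i(x)=u_i(x)-f_i^B(v_i(x))$ is a convex function on $\{x:0\le v_i(x)\le N\}$. At an integer point satisfying the linear constraints, it is a rational number with denominator at most $N$ and absolute value at most $2U$.

Give a number $\sigma\in\{0\}\cup[1/U,2U]$ the \emph{label} $\lfloor\log_2\sigma\rfloor$, with a separate label for $0$. There are at most $\lambda$ labels. If $\sigma$ and $\sigma'$ have the same label, then $2\sigma-\sigma'\ge0$.

Fix $j$, and write $B_j=\{0=b_0<b_1<\dots<b_{e+1}=N\}$. Suppose that $e>6\lambda^{m+r-1}$. For each odd $a\le e$, let $J_a$ be the open interval $(b_{a-1},b_{a+1})$. These intervals are pairwise disjoint. Let $\rho_a$ be the slack of the $j$-th concave constraint after $b_a$ is removed from $B_j$. The function $\rho_a$ is convex, and
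\begin{equation}\label{eq:agree}
\rho_a(x)=\sigma_j(x)\quad\text{whenever } v_j(x)\in[0,N]\setminus J_a .
\end{equation}
By minimality, the system with $b_a$ removed has an integer solution $p_a$. This point satisfies every constraint of $\Sigma(B)$ other than the $j$-th concave one, so it violates that one. Thus $\sigma_j(p_a)<0\le\rho_a(p_a)$, and \eqref{eq:agree} gives $v_j(p_a)\in J_a$.

Record the labels of the $m+r-1$ numbers $\ell_h(p_a)$, $h\in[r]$, and $\sigma_i(p_a)$, $i\ne j$. There are more than $3\lambda^{m+r-1}$ odd indices, so four of them have the same record. Among these four, let $a$ be one whose interval is shortest. Two of the other three intervals lie on the same side of $J_a$. Let $J_{a'}$ be the farther of the two. The nearer one separates $J_a$ from $J_{a'}$ and is at least as long as $J_a$. So $p=p_a$ and $p'=p_{a'}$ satisfy
\begin{equation}\label{eq:far}
|v_j(p)-v_j(p')|\ge b_{a+1}-b_{a-1}.
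\end{equation}

We show that the integer point $p''=2p-p'$ solves $\Sigma(B)$, which is a contradiction. Since the labels agree, $\ell_h(p'')=2\ell_h(p)-\ell_h(p')\ge0$ for all $h$. In particular, every $v_i(p'')$ lies in $[0,N]$. As $p$ is the midpoint of $p'$ and $p''$, convexity gives
\[
\sigma_i(p'')\ge2\sigma_i(p)-\sigma_i(p')\ge0\qquad\text{for } i\ne j .
\]
Finally, $v_j(p)\in J_a$, so by \eqref{eq:far} neither $v_j(p')$ nor $v_j(p'')$ lies in $J_a$. By \eqref{eq:agree} and convexity,
\[
\sigma_j(p'')=\rho_a(p'')\ge2\rho_a(p)-\rho_a(p')=2\rho_a(p)-\sigma_j(p')>0. \qedhere
\]
\end{proof}

The algorithm does not know $B$. It refines a grid by bisection, and $B$ appears only in the analysis. This use of a small certificate is in the spirit of Clarkson's algorithm \cite{Clarkson}.

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Start with $S_j=\{0,N\}$ for all $j$, and perform the following round $\Lambda+1$ times.
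\begin{enumerate}
\item Solve $\Sigma(S)$. If it is infeasible, stop and answer \emph{no}. Otherwise let $p$ be a solution.
\item For every $j$ with $v_j(p)\notin S_j$, let $s,s'$ be the consecutive points of $S_j$ with $s<v_j(p)<s'$, and add $\lfloor(s+s')/2\rfloor$ to $S_j$.
\end{enumerate}
If all rounds are completed, answer \emph{yes}.

A concave piecewise linear function is the minimum of the affine functions that describe its pieces. So $u_j(x)\ge f_j^S(v_j(x))$ holds exactly when $u_j(x)$ is at least one of these functions evaluated at $v_j(x)$. We solve $\Sigma(S)$ by trying all choices of one piece for each $j$. In step 1, each $f_j^S$ has at most $\Lambda+1$ pieces. This gives the stated number of integer linear programs.

The answer \emph{no} is correct because $\Sigma(S)$ is a relaxation. Conversely, suppose that the system is infeasible, and let $B$ be given by Lemma~\ref{lem:cert}. Consider a round that finds a solution $p$. Since $p$ does not solve $\Sigma(B)$, there is a $j$ such that $v=v_j(p)$ satisfies
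\[
f_j^S(v)\le u_j(p)<f_j^B(v).
\]
At each point of $S_j$ we have $f_j^S=f_j\ge f_j^B$. Hence $v$ lies strictly between consecutive points $s,s'$ of $S_j$. The interval $(s,s')$ contains some $b\in B_j$. Otherwise both functions would be affine on $[s,s']$, with $f_j^S\ge f_j^B$ at both ends and hence at $v$. Charge the round to the pair $(j,b)$.

In this round, the gap of $S_j$ that contains $b$ is bisected. A gap of length $d$ is split into gaps of length at most $\lceil d/2\rceil$, and a gap containing an integer in its interior has length at least $2$. So each pair is charged at most $\lceil\log_2N\rceil\le\lambda/2$ times. There are at most $6m\lambda^{m+r-1}$ pairs. Hence at most $\Lambda$ rounds find a solution, and the algorithm answers \emph{no}.
\end{proof}

\noindent
\textbf{Application.}
We now settle the remaining entry of Table~\ref{tab}.

\begin{theorem}\label{thm:kdom}
For $\alpha=0$ and $\beta$ in the input, \ld\ can be solved in time $2^{O(k^2\log k)}n^{O(1)}$, where $k$ is the \clusters-$mc$ of the input graph.
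\end{theorem}

\begin{proof}
We may assume that $1\le\beta\le n$ and $q\le n$, as the other instances are trivial. Compute a minimum \clusters-modular partition $M_1,\dots,M_k$. For $0\le y\le n$, let
\[
f_i(y)=\sum_{C}\min\{|C|,\ \beta-y\},
\]
where $C$ ranges over the components of $G[M_i]$. The function $f_i$ is concave and $|f_i|\le n^2$. By \eqref{eq:clique}, $g_{G[M_i]}(\beta-y)=\max\{0,f_i(y)\}$. By Lemma~\ref{lem:table}, the instance is positive if and only if the following system has an integer solution:
\[
\sum_{i\in[k]}x_i\le q,\qquad 0\le x_i\le|M_i|\quad(i\in[k]),\qquad x_i\ge f_i\Big(\sum_{j\sim i}x_j\Big)\quad(i\in[k]).
\]
This is a concave system with $m=k$, $r=2k+1$, $N=n$ and $U=n^2$. By Theorem~\ref{thm:concave}, it is decided by $(2+\ln n)^{O(k^2)}$ integer linear programs in $k$ variables. For every integer $s\ge1$ we have $(2+\ln n)^s\le s!\,e^2n$, so their number is $2^{O(k^2\log k)}n$. Theorem~\ref{thm:ilp} completes the proof.
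\end{proof}

\section{Conclusions}

Parameterized by \clusters-$mc$, the \ld\ problem is FPT at both ends of the interval $0\le\alpha\le1$ and W[1]-complete inside it. Convex tables are tractable \cite{LL}, and so are concave ones, but together they can encode arbitrary lists. The following questions remain.
\begin{itemize}
\item Is there an analogue of Corollary~\ref{cor:dich} for $\alpha\in\{0,1\}$? The classes \clusters\ and \bowties\ show that it cannot be stated in terms of degrees alone.
\item Can the factor $2^{O(k^2\log k)}$ in Theorem~\ref{thm:kdom} be reduced to $2^{O(k\log k)}$?
\item Does \textsc{Clique} reduce to \leqs\ with a linear parameter? This would give evidence for a linear exponent that does not restrict the dependence on $k$, as Corollary~\ref{cor:exp} does.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AH} C. Ari and R. Hildebrand. Hidden convexity via symmetric displacement covers: mixed-integer quadratic programming and integer cubic programming in fixed dimension. arXiv:2609.18266, 2026.

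\bibitem{BBNU} N. Betzler, R. Bredereck, R. Niedermeier, and J. Uhlmann. On bounded-degree vertex deletion parameterized by treewidth. \emph{Discrete Appl. Math.}, 160:53--60, 2012.

\bibitem{BFNST} R. Bredereck, P. Faliszewski, R. Niedermeier, P. Skowron, and N. Talmon. Mixed integer programming with convex/concave constraints: fixed-parameter tractability and applications to multicovering and voting. \emph{Theoret. Comput. Sci.}, 814:86--105, 2020.

\bibitem{Clarkson} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42:488--499, 1995.

\bibitem{CHKM} W. Cook, M. Hartmann, R. Kannan, and C. McDiarmid. On integer points in polyhedra. \emph{Combinatorica}, 12:27--37, 1992.

\bibitem{DL} F. Dias and Y. Lima. Limits and constants of OpenAI's claimed ETH refutation. arXiv:2611.00517, 2026.

\bibitem{EMM} J. Enright, K. Meeks, and E. Moss. The parameterised complexity of generalised temporal domination on temporal graphs with modular structure. arXiv:2609.26366, 2026.

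\bibitem{GLO} J. Gajarsk\'y, M. Lampis, and S. Ordyniak. Parameterized algorithms for modular-width. In \emph{IPEC 2013}, LNCS 8246, pages 163--176.

\bibitem{GKO} R. Ganian, F. Klute, and S. Ordyniak. On structural parameterizations of the bounded-degree vertex deletion problem. \emph{Algorithmica}, 83:297--336, 2021.

\bibitem{HL} A. C. Hayes and D. G. Larman. The vertices of the knapsack polytope. \emph{Discrete Appl. Math.}, 6:135--138, 1983.

\bibitem{HG} R. Hildebrand and A. G\"o{\ss}. Complexity of integer programming in reverse convex sets via boundary hyperplane cover. arXiv:2409.05308, 2024.

\bibitem{Kannan} R. Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.}, 12:415--440, 1987.

\bibitem{LL} M. Lafond and W. Luo. Parameterized complexity of domination problems using restricted modular partitions. In \emph{MFCS 2023}, LIPIcs 272, pages 61:1--61:14. Statement numbers refer to the full version, arXiv:2307.02021.

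\bibitem{Lampis} M. Lampis. Algorithmic meta-theorems for restrictions of treewidth. \emph{Algorithmica}, 64:19--37, 2012.

\bibitem{LV} M. Lampis and M. Vasilakis. Structural parameterizations for two bounded degree problems revisited. In \emph{ESA 2023}. arXiv:2304.14724.

\bibitem{Lenstra} H. W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.}, 8:538--548, 1983.

\bibitem{Marx} D. Marx. Can you beat treewidth? \emph{Theory Comput.}, 6:85--112, 2010.

\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\end{thebibliography}

\section*{Appendix: proof for Lemma~\ref{lem:lesat}}

We split the variables and the clauses into $K$ groups each, as is standard, and let every group choose an assignment. This leaves $K^2$ consistency checks between the groups. We carry them out with $2K$ equations, using the fact that the Walsh--Hadamard transform turns translations into changes of sign.

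Replace the occurrences of each variable by fresh copies, tied together by a cycle of implications. The new formula is equisatisfiable and has $\nu\le3\mu$ variables. Each variable occurs in at most three clauses, and each clause has at most three literals. Let $\Gamma=\mathbb{F}_2^{\log_2K}$, with inner product $s\cdot d$.

\medskip\noindent
\textbf{The groups.}
Split the variables into sets $V_i$, $i\in\Gamma$, of size at most $\nu/K+1$. The \emph{type} of a clause is the set of indices $i$ such that it has a variable in $V_i$. There are at most $K^3$ types. Distribute the clauses of each type as evenly as possible among sets $E_j$, $j\in\Gamma$.

Let $I_{i,j}$ be the set of variables of $V_i$ that occur in $E_j$. At most $3|V_i|$ clauses meet $V_i$, so at most $3|V_i|/K+K^3$ of them lie in $E_j$. Therefore
\[
|I_{i,j}|\le b:=\lfloor9\nu/K^2\rfloor+12K^3 .
\]
We identify the assignments of $I_{i,j}$ with distinct integers in $[0,2^b)$.

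\medskip\noindent
\textbf{The instance.}
Call $c\in\Z^\Gamma$ \emph{small} if $|c_d|\le K2^b$ for all $d$. Let $\rho=2K2^b+1$, fix a bijection $\iota:\Gamma\to\{0,\dots,K-1\}$, and put $\langle c\rangle=\sum_dc_d\rho^{\iota(d)}$. This map is linear. On small vectors it is injective, by uniqueness of the balanced base-$\rho$ expansion, and its absolute value is at most $R:=\rho^K=2^{O(\mu/K+K^4)}$.

We use $4K$ unknowns, with the following lists, for $i,j,s\in\Gamma$.
\begin{itemize}
\item The list of $u_i$ has one number $\langle a\rangle$ for each assignment of $V_i$, where $a_d$ is its restriction to $I_{i,i+d}$.
\item The list of $v_j$ has one number $\langle\bar a\rangle$ for each assignment of the variables of $E_j$ that satisfies $E_j$, where $\bar a_d$ is its restriction to $I_{j+d,j}$.
\item The list of $e_s$ consists of the $\langle c\rangle$ with $c$ small and $c_d=0$ whenever $s\cdot d=1$.
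\item The list of $o_s$ consists of the $\langle c\rangle$ with $c$ small and $c_d=0$ whenever $s\cdot d=0$.
\end{itemize}
The set $E_j$ has at most $Kb$ variables, so all lists can be enumerated within the stated time. For each $s\in\Gamma$, we impose the two equations
\[
\sum_{i\in\Gamma}(-1)^{s\cdot i}u_i=e_s+o_s,\qquad\sum_{j\in\Gamma}(-1)^{s\cdot j}v_j=e_s-o_s .
\]

\medskip\noindent
\textbf{Correctness.}
Fix values $u_i=\langle a^i\rangle$ and $v_j=\langle\bar a^j\rangle$ from the lists. The left-hand sides encode small vectors. So do the right-hand sides, because the vectors behind $e_s$ and $o_s$ have disjoint supports. Hence the equations hold if and only if they hold in each coordinate $d$. It follows that suitable values of all $e_s$ and $o_s$ exist if and only if, for all $s,d\in\Gamma$,
\[
\sum_i(-1)^{s\cdot i}a^i_d=(-1)^{s\cdot d}\sum_j(-1)^{s\cdot j}\bar a^j_d=\sum_i(-1)^{s\cdot i}\bar a^{i+d}_d ,
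\]
where the second equality is the substitution $j=i+d$.

The matrix $((-1)^{s\cdot i})_{s,i\in\Gamma}$ is invertible. So this condition is equivalent to $a^i_d=\bar a^{i+d}_d$ for all $i$ and $d$. Both of these numbers are assignments of $I_{i,i+d}$. The condition thus says that, for all $i$ and $j$, the assignment chosen for $V_i$ and the satisfying assignment chosen for $E_j$ agree on their common variables. Such a choice exists if and only if the formula is satisfiable. \qed

\end{document}
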